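\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\wC{\widetilde C}
\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}

\begin{document}

\title[Linear syzygies and the length of the linear strand]{Sharp bounds for linear syzygies in terms of the length of the linear strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kwak bounded the Betti numbers $\beta_{p,1}$ of a projective variety in terms of its codimension $e$, and asked for a bound that also involves the length of the linear strand. We prove that if the strand has length $e-k$, where $k\ge1$ and $e\ge24k^2$, then
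\[\beta_{p,1}\le p\binom{e+1}{p+1}-(2k-1)\binom e{p-1}\qquad(1\le p\le e+2-2k).\]
No assumption is made on the dimension, degree, singularities or linear normality. For curves, $e\ge6k-8$ is enough. The bound is attained in every dimension, the range of $p$ is optimal, and we characterize the extremal case. The main step shows that a variety exceeding the bound lies on a rational normal scroll in codimension $k-1$.
\end{abstract}

\keywords{linear syzygies, graded Betti numbers, rational normal scrolls, varieties of small degree}
\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\P^{n+e}$ be a nondegenerate irreducible and reduced complex variety of dimension $n\ge1$, codimension $e\ge1$ and degree $d$. Write $\beta_{p,q}(X)=\dim\operatorname{Tor}_p^S(S/I_X,\C)_{p+q}$, where $S$ is the coordinate ring of $\P^{n+e}$. The numbers $\beta_{p,1}(X)$ form the \emph{linear strand}. It has length $b(X)-1$, where
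\[b(X)=\min\{p\ge1:\beta_{p,1}(X)=0\}.\]

The known upper bounds for varieties of small degree all have the form
\begin{equation}\label{bound}
\beta_{p,1}(X)\le p\binom{e+1}{p+1}-m\binom e{p-1}\qquad\text{for }1\le p\le e+1-m.
\end{equation}
\begin{itemize}
\item[(a)] (Han--Kwak \cite{HK}, extending Castelnuovo and Fano.) One can always take $m=0$, with equality exactly for varieties of minimal degree. For every other variety one can take $m=1$, and del Pezzo varieties are extremal.
\item[(b)] (J.~I.~Han--Kwak--Lee \cite{HKL}; see \cite{AHK} for $m=2$.) One can take $m=\min\{d-e-1,e\}$. Further bounds are given in \cite{HKL} for $d>2^e$.
\end{itemize}

Put $k=e+1-b(X)$. The two bounds in (a) are the sharp ones for $k=0$ and $k=1$. In \cite[\S5]{HK}, Han and Kwak ask for an upper bound on $\beta_{1,1}$ in terms of $b(X)$ in general. From a hypothetical property of inner projections they derive a candidate, which for $p=1$ amounts to $m=\binom{k+1}2$. That estimate is valid when $b(X)-1$ is replaced by the quadratic persistence \cite{BSSV}, but this invariant can be larger. We show that in large codimension the correct coefficient is $2k-1$.

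\medskip
\noindent\textbf{Main results.} Our first theorem improves (a) and (b) according to the scrolls that contain $X$.

\begin{Thm}\label{main}
Let $k\ge0$ be an integer with $e\ge24k^2$; if $n=1$, assume only $e\ge6k-8$. Suppose that $X$ lies on no rational normal scroll of dimension $n+k-1$. Then \eqref{bound} holds with
\[m=\max\bigl\{2k-1,\ \min\{d-e-1,e\}\bigr\}.\]
\end{Thm}

For $k=0$ the hypotheses are empty and we recover (b). In general the new coefficient can be almost twice the old one (Example \ref{elliptic}). As a consequence we answer the question of Han and Kwak in large codimension, for higher syzygies as well as for quadrics.

\begin{Thm}\label{sharp}
Fix $n,k\ge1$ and $e\ge24k^2$. Among the varieties $X^n\subset\P^{n+e}$ with $b(X)=e+1-k$,
\[\max_X\ \beta_{p,1}(X)=p\binom{e+1}{p+1}-(2k-1)\binom e{p-1}\qquad\text{for }1\le p\le e+2-2k.\]
If $k\ge2$, the right-hand side is not an upper bound for $p=e+3-2k$. For curves, and more generally among varieties of arithmetic depth at least $n$, the same holds whenever $e\ge6k-8$.
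\end{Thm}

The maximum is attained by cones over general curves of genus $2k-1$. In particular, the candidate in \cite[\S5]{HK} fails for every $k\ge3$. The next theorem extends the characterizations of extremal varieties in \cite{HK}.

\begin{Thm}\label{extremal}
In the situation of Theorem \ref{main}, suppose that $m\le e-2$. The following are equivalent:
\begin{itemize}
\item[(a)] The quadrics containing $X$ generate a Cohen--Macaulay ideal of height $e$ with $h$-vector $(1,e,m)$.
\item[(b)] Equality holds in \eqref{bound} for some $p$ with $2\le p\le e-m$.
\item[(c)] Equality holds in \eqref{bound} for all $p$ with $1\le p\le e+1-m$.
\end{itemize}
\end{Thm}

We do not know whether the restriction on $e$ in Theorem \ref{sharp} is needed, and we do not determine the maximum for $p>e+2-2k$.

\medskip
\noindent\textbf{Organization of the paper.} For a smooth linearly normal curve, Theorem \ref{main} follows from (b) and the existence of a pencil of degree $\lceil g/2\rceil+1$. The difficulty lies in incomplete linear systems and in higher dimension. In section \ref{pencils} we construct pencils satisfying conditions along a divisor. In section \ref{scrolls} we use them to put $X$ on a scroll whenever a curve section has many linear subsystems with small square. In section \ref{proofs} we apply Green's linear syzygy theorem to the remaining case and prove the main results. Section \ref{examples} contains examples and questions.

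\medskip
\noindent\textbf{Notations and Conventions.}
\begin{itemize}
\item (Scrolls) A rational normal scroll of codimension $r-1$ is defined by the minors of a $1$-generic $2\times r$ matrix of linear forms. Cones are allowed.
\item (Curve sections) $C\subset\P^{e+1}$ is a general curve section of $X$, and $\wC$ is its normalization, of genus $g$. The linear forms give a subspace $V\subset H^0(\wC,L)$ of dimension $e+2$, whose codimension we call $c$. If $H^1(L)=0$, then $g+c=d-e-1$.
\item (Products) For spaces of sections, $KK'$ is the span of the products, and $\eps(K)=\dim K^2-2\dim K+1$ is the quadratic deficiency of \cite{Z}. A \emph{pencil} is a two-dimensional space of sections; base points are allowed.
\item (Restrictions) For a line bundle $M$ and an effective divisor $Z$ on $\wC$, put $M|_Z=H^0(M\otimes\O_Z)$. For $K\subset H^0(M)$, the kernel and image of $K\to M|_Z$ are $K(-Z)$ and $K|_Z$. The annihilator of $H^0(M(-Z))$ in $H^0(M)^*$ is $\langle Z\rangle$, and its elements are \emph{supported on} $Z$. If $H^1(M(-Z))=0$, then $\langle Z\rangle=(M|_Z)^*$.
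\end{itemize}

\section{Pencils with conditions along a divisor}\label{pencils}

We begin with an elementary remark on supports.

\begin{Lem}\label{support}
Let $\Gamma\subset H^0(M)^*$ be a subspace, and let $z$ be the least degree of a divisor supporting a general member of $\Gamma$. If $3z\le\deg M-2g+1$, then $\Gamma\subset\langle Z\rangle$ for a single divisor $Z$ of degree $z$.
\end{Lem}

\begin{proof}
Let $h,h'\in\Gamma$ be general, and let $h''$ be a general combination of them. They are supported on divisors $Z,Z',Z''$ of degree $z$. Since $H^1(M(-Z-Z'-Z''))=0$, we may compute in $(M|_{Z+Z'+Z''})^*$. There every element has a smallest supporting divisor, and that of $h''$ is the least common multiple of $Z$ and $Z'$. Hence $Z=Z'$.
\end{proof}

Let $Z$ be an effective divisor on $\wC$, put $O=H^0(\O_Z)$, and let $T\subset O$ be a subspace containing a unit. Let $\gamma$ be the codimension of $t_0T+t_1T$ in $O$ for general $t_0,t_1\in T$. Define
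\[Y=\overline{\{(\xi t,\xi t'):\ \xi\in O^\times,\ t,t'\in T\}}\subset O^{\oplus2}.\]
This irreducible variety is invariant under $GL_2\times O^\times$.

The next proposition is proved by the enumerative method of Kempf and Kleiman--Laksov \cite[Ch.~VII]{ACGH}. The device of lowering the degree by imposing base points is that of \cite{FHL}.

\begin{Prop}\label{BN}
Put $i=\lceil(g+\gamma)/2\rceil$. At least one of the following holds.
\begin{itemize}
\item[(i)] For every line bundle $A$ and pencil $B\subset H^0(A)$, the space $BT$ has codimension at least $i$ in $A|_Z$.
\item[(ii)] Some line bundle $A$ of degree $i+1$ has independent sections $s_0,s_1$ with $(s_0,s_1)|_Z\in Y$, in any trivialization of $A$ on $Z$.
\end{itemize}
\end{Prop}

\begin{proof}
Fix general $t_0,t_1\in T$ and let $\Xi=(t_0T+t_1T)^\perp\subset O^*$. For $t=a_0t_0+a_1t_1$ with $(a_0:a_1)\in\P^1$, put $\Xi_t=\{h\in\Xi:th=0\}$. Since $t_0$ is a unit, $\Xi_t=0$ for all but finitely many $(a_0:a_1)$.

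Suppose first that $\dim\Xi_t>i$ for some $t$, and let $Z_t\subset Z$ be the subscheme defined by $t$. Consider the morphism $Z\to\P(T^*)$. By generality, $t$ vanishes at only one point of the image, and it is a general linear form through that point. So $Z_t$ is a scheme-theoretic fiber, and $\dim T|_{Z_t}=1$. It follows that $\deg Z_t=\dim\Xi_t+1\ge i+2$. Since $\dim(BT)|_{Z_t}\le2$ for every pencil $B$, (i) holds.

Now assume that $\dim\Xi_t\le i$ for all $t$. We prove (ii).

\smallskip
\emph{Step 1: a spanning property.} If $F\subset O$ is spanned by $i$ general elements, then
\begin{equation}\label{span}
t_0F+t_1F+t_0T+t_1T=O.
\end{equation}
Indeed, an $h\in\P(\Xi)$ with $t_0h,t_1h$ independent imposes $2i$ conditions on the $i$ elements, and $\dim\P(\Xi)<2i$. Any other $h$ imposes $i$ conditions and lies in one of the finitely many $\P(\Xi_t)$, which have dimension less than $i$.

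\smallskip
\emph{Step 2: the class of $Y$.} By generic smoothness and invariance under $O^\times$, the variety $Y$ is smooth at $(t_0,t_1)$, with tangent space
\[\{(x_0,x_1):\ t_1x_0-t_0x_1\in t_0T+t_1T\}.\]
So $Y$ has codimension $\gamma$. Write its $GL_2$-equivariant class in terms of Schur polynomials as $[Y]=\sum n_\lambda\sigma_\lambda$, where $\lambda=(\lambda_1,\lambda_2)$ runs over partitions of $\gamma$. Given a rank two bundle $\mathcal B$ and a continuous bundle map from $\mathcal B$ to the trivial bundle with fiber $O$, the class $[Y](\mathcal B^*)$ vanishes on the complement of the locus where a basis of the fiber is sent into $Y$.

Choose a surjection $Q\to O$ from a vector space of large dimension. On the Grassmannian $G(2,Q)$, our class is that of the subvariety $Y_Q$ of planes sent into $Y$. Hence all $n_\lambda\ge0$. Let $Q_0\subset Q$ be spanned by independent lifts of $t_0$, $t_1$ and the $i$ generators of $F$. By \eqref{span}, $G(2,Q_0)$ meets $Y_Q$ transversally at a smooth point. So all nearby translates of $G(2,Q_0)$ meet $Y_Q$, and by Kleiman's transversality theorem the product of the two classes is nonzero. Since $\dim Q_0=i+2$, we conclude that
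\begin{equation}\label{positive}
n_\lambda>0\quad\text{for some $\lambda$ with }\lambda_1\le i.
\end{equation}

\emph{Step 3: imposing base points.} Take $N\gg0$, and let $\mathcal P$ be a Poincar\'e bundle on $\wC\times\operatorname{Pic}^N(\wC)$, normalized at a point of $\wC$. Its direct image $\mathcal E$ on $\operatorname{Pic}^N$ has $c(-\mathcal E)=\exp\theta$ \cite[VII.4]{ACGH}. Pencils of degree $N$ are parametrized by $G=G(2,\mathcal E)$, which has dimension $2N-g-2$. Let $\mathcal B$ be its tautological bundle.

For $|\lambda|=\dim G$ put $\mu_j=\lambda_j-(N-g-1)$, so that $\mu_1+\mu_2=g$ and $\mu_2=N-1-\lambda_1$. The Gysin formula for Grassmann bundles \cite[\S14.2]{F} gives
\[\int_G\sigma_\lambda(\mathcal B^*)=g!\,\det\left(\frac1{(\mu_j-j+l)!}\right)_{1\le j,l\le2}.\]
This equals $g!(\mu_1-\mu_2+1)/((\mu_1+1)!\,\mu_2!)>0$ if $\lambda_1\le N-1$, and is zero otherwise. By Pieri's rule and \eqref{positive},
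\begin{equation}\label{number}
\int_G[Y](\mathcal B^*)\cdot c_2(\mathcal B^*)^{N-i-1}\cdot c_1(\mathcal B^*)^{2i-g-\gamma}>0.
\end{equation}
Here $2i-g-\gamma$ is $0$ or $1$. In the second case the extra box can be put in the second row, unless the two rows are equal, in which case they have length at most $N-2$.

Each $\mathcal P|_{x\times\operatorname{Pic}^N}$ is topologically trivial, and $O^\times$ is a product of copies of $\C^*$, one for each point of $Z$, with a contractible group. So the spaces $A|_Z$, for $A\in\operatorname{Pic}^N$, have a continuous $O$-linear trivialization. Therefore $[Y](\mathcal B^*)$ vanishes off the closed set of pencils restricting into $Y$. Likewise, $c_2(\mathcal B^*)$ vanishes off the set of pencils with a given base point. By \eqref{number}, some pencil restricts into $Y$ and has $N-i-1$ prescribed distinct base points outside $Z$. Removing these points gives (ii).
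\end{proof}

\section{From small squares to scrolls}\label{scrolls}

\subsection{Subsystems containing a general pencil}

Let $U\subset V$ be a general pencil. For an effective divisor $Z$ with $H^1(L(-Z))=0$, put
\[\gamma(Z)=\dim\bigl(\langle Z\rangle\cap(UV)^\perp\bigr),\]
computed in $H^0(L^2)^*$. This is the number $\gamma$ of section \ref{pencils} for $T=V|_Z$.

\begin{Lem}\label{castelnuovo}
If $U\subset K\subset V$ and $\rho=\dim V/K$, then
\[\eps(K)\ge\min\{\dim K-2,\ d-e-1+\rho\}.\]
\end{Lem}

\begin{proof}
We may assume $j=\dim K-2>0$. By the uniform position theorem, the covering $\wC\to\P^1$ given by $U$ has monodromy group $\mathfrak S_d$, so it does not factor nontrivially. Hence $K$ maps $\wC$ birationally onto a curve of degree $d$ in $\P^{j+1}$. Castelnuovo's estimate for a general hyperplane section \cite[III.2]{ACGH} gives $\dim K^2\ge\dim K+\min\{d,2j+1\}$.
\end{proof}

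The next lemma says that a small square contains a large Riemann--Roch space. Statements of this kind are studied as analogues of Freiman's theorems in \cite{TW}; see also \cite{CZ}.

\begin{Lem}\label{square}
Suppose $H^1(L)=0$. Let $K\subset H^0(L)$ have codimension $a$, with $\dim K\ge a+g+2$ and $6a\le2d-2g+1$. Then $(K^2)^\perp\subset\langle Z\rangle$ for a divisor $Z=Z(K)$ with $\deg Z\le2a$ and $H^1(L(-Z))=0$. A general member of $(K^2)^\perp$ defines a nondegenerate bilinear form on $L|_Z$.
\end{Lem}

\begin{proof}
Regard $h\in(K^2)^\perp$ as a symmetric form on $H^0(L)$, with kernel $N_h$. Since $K$ is isotropic, $\dim N_h\ge\dim K-a\ge g+2$ and $\operatorname{rank}h\le2a$. Let $Z_h$ be the base divisor of $N_h$. Then $L(-Z_h)$ is nonspecial, as it has more than $g$ sections.

Green's $H^0$-lemma \cite[(4.e.1)]{G1} says that $N\cdot H^0(M')=H^0(M\otimes M')$ if $N\subset H^0(M)$ is base point free and $h^1(M'\otimes M^{-1})\le\dim N-2$. Since $h^1(\O(Z_h))\le g$, we get $N_h\cdot H^0(L)=H^0(L^2(-Z_h))$. Thus $h\in\langle Z_h\rangle$, and hence $N_h=H^0(L(-Z_h))$ and $\deg Z_h=\operatorname{rank}h$.

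No divisor of degree less than $\operatorname{rank}h$ supports $h$. So Lemma \ref{support} gives one divisor $Z$ supporting all of $(K^2)^\perp$, with $\deg Z=\operatorname{rank}h$ for general $h$. For such an $h$ this forces $N_h=H^0(L(-Z))$, and the assertions follow.
\end{proof}

\begin{Prop}\label{fixed}
Let $\eps_0$ be an integer with $3\eps_0\le e+2$. Suppose that a general pencil $U$ lies in some $K\subset V$ with $\eps(K)=\eps_0<\dim K-2$. Then $H^1(L)=0$, $g+c\le\eps_0$, and there is a divisor $Z_0$ with
\[\deg Z_0\le2\eps_0,\qquad H^1(L(-Z_0))=0,\qquad\gamma(Z_0)\ge g+2c-\eps_0.\]
\end{Prop}

\begin{proof}
Choose an irreducible family $\mathcal K$ of such subspaces, of codimension $\rho$ in $V$, whose pencils are dense in $G(2,V)$. By Lemma \ref{castelnuovo}, $d-e-1+\rho\le\eps_0<e$. So $L$ is nonspecial by Clifford's theorem, and
\begin{equation}\label{small}
g+c+\rho\le\eps_0.
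\end{equation}
If $g=c=0$, take $Z_0=0$. Otherwise $6(c+\rho)\le2e+4-6g\le2d-2g+1$, and Lemma \ref{square} applies to $K\in\mathcal K$ with $a=c+\rho$. By Riemann--Roch, $\Gamma=(K^2)^\perp$ has dimension $g+2c+2\rho-\eps_0$.

The divisor $Z(K)$ is the base divisor of the common kernel of the forms in $\Gamma$, so it varies algebraically on an open subset of $\mathcal K$. After shrinking $\mathcal K$ we may write $Z(K)=Z_0+D(K)$, where $Z_0$ is fixed, $D(K)$ is disjoint from $Z_0$, and no point lies on every $D(K)$. We may also assume that each $K$ is base point free and that the following numbers are constant, where $D=D(K)$ and $N=V(-Z_0)$:
\[\tau_0=\dim V|_{Z_0},\quad y_0=\deg Z_0-\tau_0,\quad\tau=\dim N|_D,\quad y=\deg D-\tau,\quad\rho'=\dim N/K(-Z_0).\]
Let $\gamma'$ be the dimension of the image of $\Gamma\subset\langle Z_0\rangle\oplus\langle D\rangle$ in $\langle D\rangle$.

\smallskip
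\emph{Claim: $\gamma'\le2\rho'$.} Suppose not. The annihilator of $K(-Z_0)|_D$ in $(L|_D)^*$ has dimension at most $y+\rho'$. It contains $vh_D$ whenever $v\in K$ and $h_D$ is the $D$-component of some $h\in\Gamma$. Fixing a $v$ that does not vanish at any point of $D$, we get $\gamma'\le y+\rho'$, and so $y>\rho'$. Fixing instead a general $h$, we get $\tau-\rho'\le\dim K|_D\le y+\rho'$. Therefore
\[\tau\le y+2\rho'\le\min\{3y,\ 2y+\rho-1\}.\]
Moreover $K|_{Z(K)}$ is isotropic for a nondegenerate form and has dimension at least $\tau_0+\tau-\rho$. This gives $\tau_0+\tau\le y_0+y+2\rho$.

Since $H^1(L(-Z(K)))=0$, the number $c'=c-y_0-y$ is nonnegative. Put $l=\lfloor c'/y\rfloor+2$. Choose $K_1,\dots,K_l\in\mathcal K$ with the $D(K_j)$ pairwise disjoint, and let $Z'=Z_0+\sum D(K_j)$. Using \eqref{small},
\begin{align*}
\dim V|_{Z'}\le\tau_0+l\tau&\le(y_0+y+2\rho)+(2y+\rho-1)+3c'\\
&\le3(c+\rho)-1\le e+1-3g.
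\end{align*}
Thus $\dim V(-Z')>g$, so $L(-Z')$ is nonspecial and $V|_{Z'}$ has codimension at most $c$ in $L|_{Z'}$. But this codimension is at least $y_0+ly>c$. This contradiction proves the claim.

\smallskip
The space $\Gamma\cap\langle Z_0\rangle$ now has dimension at least $\dim\Gamma-2\rho'$. For any pencil $U\subset K$ it annihilates $U(K+N)$, and $K+N$ has codimension $\rho-\rho'$ in $V$. Hence
\[\dim\bigl(\langle Z_0\rangle\cap(UV)^\perp\bigr)\ge\dim\Gamma-2\rho=g+2c-\eps_0.\]
These pencils are dense in $G(2,V)$ and $Z_0$ is fixed, so the proposition follows.
\end{proof}

\subsection{Constructing the scroll}

Proposition \ref{BN} turns such a divisor into a scroll containing $C$. The pencil defining that scroll may depend on the curve section, so the scroll need not extend to $X$. We will show that if it does not extend, then the pencil can be replaced by one with more base points.

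\begin{Prop}\label{lift}
Let $1\le k\le e$, and assume $e\ge24k^2$ if $n\ge2$. Suppose that a general curve section satisfies $g+c\le2k-2$ and carries a divisor $Z$ with
\[\deg Z\le4k,\qquad H^1(L(-Z))=0,\qquad\gamma(Z)\ge g+2c-(2k-2).\]
Then $X$ lies on a rational normal scroll of dimension $n+k-1$.
\end{Prop}

\begin{proof}
Let $V_X=S_1$ be the space of linear forms on $\P^{n+e}$.

\smallskip
\emph{Step 1: $X$ is ruled by linear spaces.} We claim that there is a bundle $E$ of rank $n$ on $\wC$, generated by $V_X\subset H^0(E)$, such that $\P(E)$ maps birationally onto $X$. For $n=1$ take $E=L$.

Let $n\ge2$. Hartshorne \cite[Theorem 4.1]{H} proved that a smooth curve of genus $g$ and self-intersection greater than $4g+5$ on a smooth surface becomes a section of a geometrically ruled surface, under a birational map that is an isomorphism near the curve. As $d>4g+5$, this applies to $\wC$ on a resolution of a general surface section of $X$. That surface section is therefore covered by lines. It is not a plane or a quadric, so only one line passes through its general point.

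Consequently, for general $x\in X$, the set of lines of $X$ through $x$ meets a general line of $\P(T_xX)$ in exactly one point. It therefore contains exactly one hyperplane of $\P(T_xX)$. So a unique $(n-1)$-plane of $X$ passes through $x$. These planes form a one-parameter family, and $C$ meets the general one once. This proves the claim.

If $u=(u_2,\dots,u_n)\in V_X^{\oplus(n-1)}$ is independent at every point of $\wC$, then $E/\sum\O u_j=\det E=L$. Write the quotient map as $w\mapsto w\wedge u$. For general $u$, the curve section cut out by $u$ is given by $V_u=V_X\wedge u\subset H^0(L)$.

\smallskip
\emph{Step 2: how $Z$ depends on $u$.} We claim that there are a fixed divisor $Z_0$ of degree at most $4k$ and a subbundle $E'\subset E$ with the following properties. Either $E'=E$, or $E'$ is a line bundle of degree at least $d-8k^2$. Moreover, if $Z_1(u)$ is defined by
\begin{equation}\label{Z1}
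E\big/\bigl(E'+\textstyle\sum\O u_j\bigr)=L\otimes\O_{Z_1(u)},
\end{equation}
then for a dense set of $u$ we may take $Z\le Z_0+Z_1(u)$.

For $n=1$ take $Z_0=Z$ and $E'=E$. Let $n\ge2$, and choose $Z$ minimal with the stated properties. A general member of $\langle Z\rangle\cap(UV_u)^\perp$ then generates $(L^2|_Z)^*$ over $\O_Z$. Multiplying it by a general element of $U$, we get a generator $y_u$ of $(L|_Z)^*$ that annihilates $V_u$.

Over a small analytic open subset of $G(n-1,V_X)$, we may choose $Z$ so that its points vary holomorphically, with constant multiplicities. Write $Z=Z_0+Z'(u)$, where $Z_0$ consists of the constant points. If $Z'(u)=0$, take $E'=E$.

Otherwise, take a general basis $u$ of a general subspace in this open set. Fix $u_3,\dots,u_n$ and let $u_2$ vary; every point of $Z'(u)$ still moves. Put $\mathcal Q=E/\sum_{j\ge3}\O u_j$, a bundle of rank two. The image of $V_X$ has codimension at most $c$ in $H^0(\mathcal Q)$, and it is annihilated by each functional $w\mapsto y_u(w\wedge u)$. So any $c+1$ of these functionals are dependent.

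Take $c+1$ general values of $u_2$, and let $D$ be the sum of $Z_0$ and the corresponding disjoint divisors $Z'(u)$. By Serre duality, a dependence relation is the polar part of a nonzero map $\phi:\mathcal Q\to\omega_{\wC}(D)$. For each $u$ that occurs in the relation, $\phi$ is surjective along $Z'(u)$ and $\phi(u_2)$ vanishes on $Z'(u)$. The line subbundle $\mathcal Q'=\ker\phi$ satisfies
\[\deg\mathcal Q/\mathcal Q'\le2g-2+4k(c+1)\le8k^2<d/2,\]
so it is the only line subbundle of degree greater than $d/2$. In particular it does not depend on our choices of $u_2$. Hence, for general $u_2$, the map $\mathcal Q'\to L$ vanishes on $Z'(u)$.

The class of $0\to\O\to\mathcal Q\to L\to0$ in $H^0(\omega_{\wC}\otimes L)^*$ is supported on the zero divisor of $\mathcal Q'\to L$, which has degree at most $8k^2$. This class is a general combination of the $n-1$ components of the class of $0\to\O^{\oplus(n-1)}\to E\to L\to0$. Since $24k^2\le d-1$, Lemma \ref{support} shows that all the components are supported on one divisor $D'$ of degree at most $8k^2$. Thus $L(-D')$ lifts to $E$. Let $E'$ be the saturation of this lift. By degree, $E'\to\mathcal Q$ factors through $\mathcal Q'$, so $Z'(u)\le Z_1(u)$. This proves the claim.

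\smallskip
\emph{Step 3: counting relations.} Let $\Omega$ be the nonempty open set of everywhere independent $u$ with $Z_1(u)\cap Z_0=\emptyset$. For $u\in\Omega$ put $Z(u)=Z_0+Z_1(u)$. Then $H^1(L(-Z(u)))=0$; for $n\ge2$ this follows from $\deg Z(u)\le8k^2+4k$. Let $\gamma$ be the value of $\gamma(Z(u))$ for general $u$, and put $i=\lceil(g+\gamma)/2\rceil$. By Step 2, $\gamma\ge g+2c-(2k-2)$, so
\begin{equation}\label{kappa}
c+i-\gamma\le k-1.
\end{equation}

Let $s=(s_0,s_1)$ be a basis of a pencil $B\subset H^0(A)$, and let $u\in\Omega$. Let $P$ be the kernel of
\[V_X^{\oplus2}\longrightarrow H^0(A\otimes L),\qquad(w_0,w_1)\longmapsto(s_0w_0+s_1w_1)\wedge u.\]
Denote by $\mu_{s,u}$ the composite of this map with restriction to $Z(u)$. It depends only on $u$ and $s|_{Z(u)}$. The restriction is surjective and $h^0(A\otimes L)=e+2+c+\deg A$, so
\begin{equation}\label{P}
\dim P\ge2(n-1)+e+2-c-\deg A+\dim\operatorname{coker}\mu_{s,u}.
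\end{equation}
Each $(w_0,w_1)\in P$ determines unique $s_2,\dots,s_n\in H^0(A)$ with
\begin{equation}\label{relation}
s_0w_0+s_1w_1+s_2u_2+\dots+s_nu_n=0.
\end{equation}

It suffices to find $s$, $u$ and a subspace $P'\subset P$ such that
\begin{equation}\label{goal}
\dim P'\ge2(n-1)+e+2-k,\quad\text{and}\quad s_2,\dots,s_n\in B\ \text{ on }P'.
\end{equation}
Indeed, we then get $e+2-k$ independent pairs with $s_0w_0+s_1w_1=0$. They are the columns of a matrix of linear forms that has rank at most one on $X$. It is $1$-generic because $s_0/s_1$ is not constant. Its minors define the required scroll.

Apply Proposition \ref{BN} to $T=V_u|_{Z(u)}$ for general $u$. In case (i), take $B=H^0(A)$ to be a complete pencil of degree at most $g+1$. Since $g-i\le i-\gamma$, the inequalities \eqref{kappa} and \eqref{P} give \eqref{goal} with $P'=P$.

In case (ii), fix the line bundle $A$ of degree $i+1$. Consider the quadruples $(s,u,w_0,w_1)$, with $u\in\Omega$, $s\in(A|_{Z(u)})^{\oplus2}$ and $w_0,w_1\in V_X$. Let $\mathcal R^\circ$ be the set of those for which $w_0,w_1,u$ generate $E$ and $\mu_{s,u}(w_0,w_1)=0$. For given $w_0,w_1,u$ generating $E$, the solutions are
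\[s=\xi\cdot(w_1\wedge u,\,-w_0\wedge u),\qquad\xi\in(A\otimes L^{-1})|_{Z(u)}.\]
General $n+1$ elements of $V_X$ generate $E$, so $\mathcal R^\circ$ is a vector bundle over a nonempty open subset of $V_X^{\oplus(n+1)}$. Let $\mathcal R$ be its closure, and let $\mathcal Y$ be the closure of its image under forgetting $w_0,w_1$. Both closures are taken over $\Omega$.

At a general point $(s,u)$ of $\mathcal Y$, the cokernel of $\mu_{s,u}$ has dimension $\gamma$. Also $\{(s,u)\}\times\ker\mu_{s,u}$ lies in $\mathcal R$, because it meets $\mathcal R^\circ$ in a nonempty open set. Passing to limits of these kernels, we obtain the following. If $(s,u)\in\mathcal Y$ and $\dim\operatorname{coker}\mu_{s,u}=\gamma+t$, then there is a subspace $R\subset\ker\mu_{s,u}$ of codimension $t$ with $\{(s,u)\}\times R\subset\mathcal R$.

By (ii), there are $u\in\Omega$ and a pair $s$ of independent global sections of $A$ with $(s|_{Z(u)},u)\in\mathcal Y$. Among all such $(s,u)$, \emph{choose one for which the base divisor of $s$ has maximal degree}. Put $P'=P\cap R$. By \eqref{kappa} and \eqref{P}, $P'$ has the dimension required in \eqref{goal}. For $n=1$ we are done.

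\smallskip
\emph{Step 4: producing another base point.} Suppose that some element of $P'$ gives a relation \eqref{relation} with, say, $s_2\notin B$. We will contradict the choice of $(s,u)$.

Choose a sequence $(s^\nu,u^\nu,w_0^\nu,w_1^\nu)\in\mathcal R^\circ$ converging to $(s|_{Z(u)},u,w_0,w_1)$. By \eqref{Z1}, the space $V'=V_X\cap H^0(E')$ has dimension at least $e+2-8k^2>8k$ modulo the linear span of $u$. For each $\nu$, the elements of $V'$ whose restriction to $Z_0$ lies in $\sum_{j\ge3}\O_{Z_0}u_j^\nu$ form a subspace of codimension at most $2\deg Z_0\le8k$. After passing to a subsequence, we can therefore choose $v^\nu$ in these subspaces converging to an element $v$ outside the linear span of $u$. Then $v\wedge u\ne0$.

For general $x\in\wC$ and $\lambda\in\C$, put $a_j=(s_j/s_2)(x)$ for $j=0,1$, and
\begin{equation}\label{move}
s'=(s_0-a_0s_2,\ s_1-a_1s_2),\qquad u'=(u_2+a_0w_0+a_1w_1+\lambda v,\ u_3,\dots,u_n).
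\end{equation}
The two sections in $s'$ are independent and vanish at $x$. They also vanish on the base divisor of $s$, because $s_2$ does so by \eqref{relation}. It remains to show that $u'\in\Omega$ and $(s'|_{Z(u')},u')\in\mathcal Y$.

The sections $s_0,s_1,s_2$ are independent. Hence any finitely many linear functionals on $V_X$ that are nonzero on $u_2$ are also nonzero on $\hat u=u_2+a_0w_0+a_1w_1$, for general $x$. So, in $\mathcal Q=E/\sum_{j\ge3}\O u_j$, we may assume that $\hat u$ and $v$ are generically independent and have no common zero. If $E'\ne E$, we may also assume that $\hat u$ lies outside the image of $E'$ at each point of $Z_0$. For general $\lambda$, the section $\hat u+\lambda v$ of $\mathcal Q$ then has no zero, and $u'\in\Omega$.

Define $u'^\nu$ by formula \eqref{move}, applied to $u^\nu,w_0^\nu,w_1^\nu,v^\nu$ with the same constants. Then $u'^\nu\to u'$. For $\lambda=0$ the sections $w_0^\nu,w_1^\nu,u'^\nu$ generate $E$. Taking $\lambda$ outside a countable set, we may assume that they do so for all $\nu$. We now construct $s'^\nu\to s'|_{Z(u')}$ with $\mu_{s'^\nu,u'^\nu}(w_0^\nu,w_1^\nu)=0$, treating the two disjoint parts of $Z(u'^\nu)$ separately.

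On $Z_0$, the pair $s^\nu$ extends uniquely to a relation of the form \eqref{relation} among $w_0^\nu,w_1^\nu,u^\nu$. Its coefficients $s_j^\nu$ converge to $s_j|_{Z_0}$. Define $s'^\nu$ on $Z_0$ by \eqref{move}. Then
\begin{equation}\label{newrelation}
s_0'^\nu w_0^\nu+s_1'^\nu w_1^\nu+\textstyle\sum_{j\ge2}s_j^\nu u_j'^\nu=\lambda s_2^\nu v^\nu.
\end{equation}
The right-hand side is a combination of $u_3^\nu,\dots,u_n^\nu$ on $Z_0$. This gives the required vanishing on $Z_0$.

If $E'\ne E$, choose an effective divisor $F$ of large degree, disjoint from $Z_1(u)$ and $Z_1(u')$. Lift $s^\nu|_{Z_1(u^\nu)}$ to pairs of global sections of $A(F)$ converging to $s$. By \eqref{Z1}, each lift extends to a relation of the form \eqref{relation} modulo $E'$, with coefficients $s_j^\nu\in H^0(A(F))$. These coefficients are unique and converge to $s_j$, because $u$ is generically independent modulo $E'$. Define $s'^\nu$ by \eqref{move} and restrict it to $Z_1(u'^\nu)$. Now \eqref{newrelation} holds modulo $E'$, and $v^\nu\in H^0(E')$. So \eqref{Z1} gives the required vanishing on $Z_1(u'^\nu)$.

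Thus $(s'^\nu,u'^\nu,w_0^\nu,w_1^\nu)\in\mathcal R^\circ$ for large $\nu$, and $(s'|_{Z(u')},u')\in\mathcal Y$. This contradiction proves \eqref{goal}.
\end{proof}

\section{Proofs of main results}\label{proofs}

For a homogeneous ideal $I\subset\operatorname{Sym}W$ without linear forms, $\beta_{p,1}(\operatorname{Sym}W/I)$ is the dimension of
\[T_p(I)=\ker\Bigl(\textstyle\bigwedge^{p-1}W\otimes I_2\to\bigwedge^{p-2}W\otimes\operatorname{Sym}^3W\Bigr).\]
This space grows with $I$, and is unchanged by reduction modulo a linear nonzerodivisor.

\subsection{Proof of Theorem \ref{main}}

Note that $0\le m\le e$. We first show that, for a general pencil $U\subset V$,
\begin{equation}\label{expansion}
\eps(K)\ge\min\{\dim K-2,\ m\}\qquad\text{whenever }U\subset K\subset V.
\end{equation}
If $m\le d-e-1$, this is Lemma \ref{castelnuovo}. Otherwise $m=2k-1$. A failure of \eqref{expansion} would then give the hypothesis of Proposition \ref{fixed} for some $\eps_0\le2k-2$, since $3\eps_0\le6k-6\le e+2$. By Proposition \ref{lift}, $X$ would lie on a scroll of dimension $n+k-1$, contrary to assumption.

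A general hyperplane section of $C$ spans its hyperplane. Hence the kernel of $U\otimes V\to V^2$ is $\bigwedge^2U$, and $\dim UV=2e+3$. Put $W=V/U$ and $H=(V^2/UV)^*$. Then $H$ is a space of symmetric forms on the $e$-dimensional space $W$, and $\dim H=\eps(V)\ge m$.

\begin{Lem}\label{corank}
The forms of corank $j$ have codimension at least $\min\{j,m\}$ in $H$.
\end{Lem}

\begin{proof}
Let $\Sigma$ be an irreducible component of the locus in $(V^2)^*$ of forms on $V$ with kernel of dimension $j+2$. The pairs $(h,U)$ with $h\in\Sigma$ and $U\subset\ker h$ form an irreducible variety of dimension $\dim\Sigma+2j$. So, for general $U$, the set $\Sigma\cap H$ is empty or has dimension $\dim\Sigma+2j-2e$.

In the second case take $h\in\Sigma\cap H$, with kernel $K\supset U$. A tangent vector at $h$ to a family of forms of constant rank vanishes on $K\times K$. Hence $\dim\Sigma\le\dim V^2-\dim K^2$, which gives $\dim(\Sigma\cap H)\le\dim H-\eps(K)$. Now use \eqref{expansion}.
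\end{proof}

Let $H'\subset H$ be a general subspace of dimension $m$, and consider the Artinian algebra
\[\bar R=\C\oplus W\oplus(H')^*=\operatorname{Sym}W/\bar I.\]
We claim that
\begin{equation}\label{Np}
\beta_{j,2}(\bar R)=0\qquad\text{for }j\le e-m.
\end{equation}
This is clear if $m=0$. Otherwise let $M=H'\oplus W^*\oplus\C$ be the dual module, placed in degrees $0,1,2$. Green's linear syzygy theorem (\cite{G2}, \cite[Theorem 7.1]{E}) says that $\operatorname{Tor}_l(M,\C)_l=0$ as soon as $l\ge\dim M_0$ and $l$ exceeds the dimension of the affine cone
\[\{w\otimes h\in W\otimes M_0:\ wh=0\}.\]
By Lemma \ref{corank}, the forms of corank $j$ in $\P(H')$ have dimension at most $m-1-j$, and there are none if $j\ge m$. So the cone has dimension at most $m-1$, and $\operatorname{Tor}_l(M,\C)_l=0$ for $l\ge m$. This group is dual to $\operatorname{Tor}_{e-l}(\bar R,\C)_{e-l+2}$, which proves \eqref{Np}.

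For $1\le p\le e+1-m$, the Koszul complex
\[\textstyle0\to\bigwedge^{p+1}W\to\bigwedge^pW\otimes W\to\bigwedge^{p-1}W\otimes\bar R_2\to0\]
therefore has homology only in the middle. Hence
\begin{equation}\label{artinian}
\dim T_p(\bar I)=e\binom ep-\binom e{p+1}-m\binom e{p-1}=p\binom{e+1}{p+1}-m\binom e{p-1}.
\end{equation}

Finally, $W$ is the quotient of $S_1$ by $n+1$ general linear forms. The successive linear sections of $X$, down to a finite set, are reduced and nondegenerate. The two properties of $T_p$ stated above thus show that the natural map $T_p(I_X)\to\bigwedge^{p-1}W\otimes\operatorname{Sym}^2W$ is injective. Since $H'$ annihilates the images of the quadrics of $X$, we get injections
\begin{equation}\label{injection}
T_p(I_X)\hookrightarrow T_p(\bar I).
\end{equation}
Together with \eqref{artinian}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{sharp}}

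A scroll of dimension $n+k-1$ in $\P^{n+e}$ has $\beta_{e+1-k,1}\ne0$, and so does every nondegenerate variety on it. Thus Theorem \ref{main} applies when $b(X)=e+1-k$. Its proof uses only \eqref{expansion}, which remains true when $m$ is lowered to $2k-1$. This gives the upper bound. If $X$ has arithmetic depth at least $n$, it has the same Betti numbers as $C$, so the case of curves applies.

For sharpness it is enough to find curves, since cones have the same Betti numbers. A projectively normal nonspecial curve of genus $g$ in $\P^{e+1}$ has $h$-vector $(1,e,g)$, so
\begin{equation}\label{euler}
\beta_{p,1}-\beta_{p-1,2}=p\binom{e+1}{p+1}-g\binom e{p-1}.
\end{equation}
For $k=1$, take an elliptic normal curve.

For $k\ge2$, let $C$ be a general curve of genus $g=2k-1$, and let $L_0$ be a general line bundle of degree $2g$. By Farkas--Kemeny \cite{FK}, the embedding by $L_0$ is projectively normal and has $\beta_{k-2,2}=0$. The right-hand side of \eqref{euler} vanishes for codimension $2k-2$ and $p=k-1$, so $\beta_{k-1,1}(C,L_0)=0$. Aprodu \cite[Theorem 3]{A} showed that if $L_0$ is nonspecial and globally generated and $\beta_{p,1}(C,L_0)=0$, then $\beta_{p+\deg D,1}(C,L_0(D))=0$ for every effective $D$.

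Take $\deg D=e+2-2k$. Then $L=L_0(D)$ embeds $C$ in $\P^{e+1}$ with $\beta_{e+1-k,1}=0$. A pencil of degree $k+1$ puts $C$ on a scroll of dimension $k+1$, so $b(C)=e+1-k$. Since $\deg L=2g+1+(e-g)$, Green's theorem \cite[(4.a.1)]{G1} gives $\beta_{j,2}=0$ for $j\le e-g$. By \eqref{euler}, the bound is attained for all $p\le e+2-2k$.

Lastly, $e\ge6k-8$ implies $\deg L\ge3g-2$, so $H^0(L\otimes\omega_C^{-1})\ne0$. By \cite[Theorem 2]{GL} this forces $\beta_{e+1-g,2}\ne0$. So \eqref{euler} shows that the bound fails for $p=e+3-2k$. \qed

\subsection{Proof of Theorem \ref{extremal}}

Let $J\subset S$ be the ideal generated by the quadrics of $X$, so that $T_p(J)=T_p(I_X)$. Put $\bar S=\operatorname{Sym}W$. The implication (c)$\Rightarrow$(b) is clear.

(a)$\Rightarrow$(c). The algebra $S/J\otimes_S\bar S$ has Hilbert function $(1,e,m)$ and surjects onto $\bar R$, so it equals $\bar R$. Hence $S/J$ and $\bar R$ have the same Betti numbers, and \eqref{artinian} applies.

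(b)$\Rightarrow$(a). Let $F_\bullet$ be the minimal free resolution of $\bar R$ over $\bar S$. By \eqref{Np}, $F_j=T_j(\bar I)\otimes\bar S(-j-1)$ for $1\le j\le e-m$. For $2\le j\le e-m$, the coefficients of $F_j\to F_{j-1}$ are the contractions $T_j(\bar I)\to T_{j-1}(\bar I)$ by elements of $W^*$. Their images span $T_{j-1}(\bar I)$. Otherwise a minimal generator of $F_{j-1}^*$ would map to zero in $F_j^*$, which is impossible because $F_\bullet^*$ is again a minimal resolution.

The injections \eqref{injection} commute with these contractions. By (b), one of them is bijective for some $p$ with $2\le p\le e-m$, so they are bijective for $p=2$ and $p=1$. The ideal $\bar I$ is generated by quadrics with linear relations. Hence $S/J\otimes_S\bar S=\bar R$, and every relation among the generators of $\bar I$ lifts to $J$. This means that $\operatorname{Tor}_1^S(S/J,\bar S)=0$. So the $n+1$ linear forms defining $\bar S$ are a regular sequence on $S/J$, and (a) follows. \qed

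\section{Examples and questions}\label{examples}

The first example shows how far the coefficient $2k-1$ can exceed the coefficient $d-e-1$ of \cite{HKL}.

\begin{Ex}[Projected elliptic curves]\label{elliptic}
Let $k\ge2$ and $e\ge7k$. Let $C\subset\P^{e+1}$ be a general projection of an elliptic normal curve of degree $d=e+1+k$, with center $\Pi=V^\perp\subset H^0(L)^*$. We check that $C$ lies on no scroll of dimension $k$.

Such a scroll would give a base point free pencil $B\subset H^0(A)$ with $\dim BV\le e+2+k$ and $h^0(L\otimes A^{-1})\ge e+2-k$. Its degree $a$ satisfies $2\le a\le2k-1$. Since $h^0(A\otimes L)=d+a>\dim BV$, some nonzero $h\in H^0(A\otimes L)^*$ has $Bh\subset\Pi$. Also $Bh\ne0$, by the base point free pencil trick.

Pencils of degree $a$ depend on $2a-3$ parameters. The pairs $(B,[h])$ with $\dim Bh=2$ depend on at most $d+3a-4$ parameters, and each imposes $2(e+2)$ conditions on $\Pi$. Those with $\dim Bh=1$ depend on at most $3a-3$ parameters, and each imposes $e+2$ conditions. As $e\ge7k$, a general $\Pi$ avoids both cases.

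Theorem \ref{main} thus applies with $m=2k-1$, whereas $d-e-1=k$. The bound is attained for $p=1$, since $\beta_{1,1}(C)\ge\binom{e+3}2-2d=\binom{e+1}2-(2k-1)$.
\end{Ex}

Some restriction on $e$ is necessary in Theorem \ref{main}.

\begin{Ex}
The surface $v_3(\P^2)\subset\P^9$ has $e=7$. It lies on no threefold scroll, since that would require a pencil of plane curves with a residual system of seven independent sections. Yet it lies on $27=\binom82-1$ quadrics.
\end{Ex}

This surface has $b(X)=e$, so it satisfies the inequality of Theorem \ref{sharp}. Two questions remain open.

\begin{Qu}
Let $b(X)=e+1-k$.
\begin{itemize}
\item[(a)] What is the least codimension, as a function of $k$, from which Theorem \ref{sharp} holds? Is $e\ge2k-1$ enough for curves?
\item[(b)] For $k\ge3$ and $e\gg k$, do general curves of genus $2k-1$ also maximize $\beta_{p,1}$ in the remaining range $e+3-2k\le p\le e-k$? Their Betti numbers in this range are computed in \cite{LLP}.
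\end{itemize}
\end{Qu}

\end{document}
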